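\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{prg}[thm]{}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sel}{\mathrm{Sel}}
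\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sing}{\mathrm{ss}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Component groups and Shimura curves]{Component groups and optimal quotients of Jacobians of Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an optimal elliptic quotient of the Jacobian $J$ of a Shimura curve $X_0^D(M)$, and let $p$ divide $D$. We compute the cokernel of the map $\Phi_J\to\Phi_E$ on component groups at $p$ in terms of the intersection of $E$ with the Shimura subgroup of $J$. The order of the cokernel is the order of a rational point on a curve isogenous to $E$, so it is at most $12$. We also identify the quotient of $E$ by this intersection, and prove a Ribet--Takahashi degree formula which is exact at every prime.
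\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a product of an even number of distinct primes, let $M\geq 1$ be coprime to $D$, and let $J=J_0^D(M)$ be the Jacobian of the Shimura curve $X=X_0^D(M)$. Let $\pi:J\to E$ be an \textit{optimal quotient} over $\Q$, with $E$ an elliptic curve. Thus $\ker\pi$ is connected, and $\pi^\vee$ identifies $E$ with a subvariety of $J$. At a prime $p\mid D$ the reduction of $J$ is toric, and $\pi$ induces a map $\pi_*:\Phi_J\to\Phi_E$ on the geometric component groups of the N\'eron models. Its cokernel is cyclic; we denote the order by $c$.

\begin{question}\label{q}
What is $c$? In particular, when is $\pi_*$ surjective?
\end{question}

Ribet and Takahashi asked whether surjectivity holds for every Jacobian with toric reduction. Papikian and Rabinoff \cite{PR} showed that it does not, gave criteria for it in terms of the uniformizing lattice, and left the case of Shimura curves open. For square-free level, a prime $\ell$ does not divide $c$ if $E[\ell]$ is irreducible \cite{RT, Tak2}; see \cite{Ham2} for extensions to higher dimension. Pasten \cite{Pasten} bounded $c$ by an unspecified constant when the conductor $DM$ is square-free and $M$ is not prime, and obtained a similar bound for Frey--Hellegouarch curves. Recently Hamidi \cite{Ham1} found by computation an example of conductor $102$ with $c>1$.

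We show that every failure of surjectivity comes from congruence coverings of $X$. Let $\Gamma$ be the Fuchsian group which uniformizes $X$. A torsion point of $J$ is a class in $H^1(X(\C),\Q/\Z)$, hence a character of $\Gamma$. We define the \textit{Shimura subgroup} $\Sigma\subset J$ to consist of all torsion points for which the kernel of this character is a congruence subgroup. It is a finite group defined over $\Q$. Put
\[
\Sigma_E=E\cap\Sigma,\qquad E'=E/\Sigma_E.
\]
Fix a place of $\overline\Q$ above $p$, and let $J^t\subset J$ and $E^t\subset E$ be the images of the torsion subgroups of the tori which uniformize $J$ and $E$ at that place.

\begin{thm}\label{thmMain}
Let $\pi:J_0^D(M)\to E$ be any optimal elliptic quotient over $\Q$, and let $p\mid D$.
\begin{enumerate}
\item There is an isomorphism
\[
\coker(\pi_*)\cong(\Sigma_E\cap J^t)/(\Sigma_E\cap E^t).
\]
In particular, $\pi_*$ is surjective if $\Sigma_E=0$.
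\item For every prime $w\equiv 11 \pmod{12}$ not dividing $DM$, there is an optimal quotient $J_0^D(Mw^2)\to E'$ which is surjective on component groups at all primes dividing $D$.
\item The integer $c$ is the order of a rational point on an elliptic curve isogenous to $E$ over $\Q$. Hence $c\leq 10$ or $c=12$.
\end{enumerate}
\end{thm}

There is no hypothesis on $M$, on the reduction of $E$ away from $D$, or on the Galois modules $E[\ell]$, and $E$ need not be new.

The proof also identifies $E'$. For an elliptic curve $A$ over $\Q$, let $\area(A)$ be the covolume of the period lattice of a N\'eron differential. At a prime $r$ of multiplicative reduction let $d_r(A)$ be the valuation of the minimal discriminant. For a product $S$ of distinct such primes, put
\[
\Omega_S(A)=\area(A)\prod_{r\mid S}d_r(A).
\]
Let $\delta$ be the positive integer $\pi\circ\pi^\vee$.

\begin{thm}\label{thmDeg} We allow $D=1$.
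\begin{enumerate}
\item $E'$ is the unique curve in the $\Q$-isogeny class of $E$ at which $\Omega_D$ is maximal.
\item Fix an isogeny class of conductor $N$, and let $E$ run through its optimal curves for the factorizations $N=DM$ as above. Then
\[
\frac{\delta}{\#\Sigma_E}\cdot\area(E')\prod_{r\mid D}d_r(E')
\]
does not depend on the factorization.
\end{enumerate}
\end{thm}

For $D=1$, part (1) is the conjecture of Stevens \cite{Stevens} that the $X_1(N)$-optimal curve has minimal height. That case is not new: it was proved by Chi, Liu and Nie \cite{CLN}, after partial results of Vatsal \cite{Vat2}. Part (2) is the formula of Ribet and Takahashi \cite{RT,Tak1}, previously known up to a factor supported at the primes $\ell$ with $E[\ell]$ reducible. Pasten \cite{Pasten} estimated that factor.

\begin{example}
Let $N=15$. Both $X_0(15)$ and $X_0^{15}(1)$ have genus one and Jacobian $A=X_0(15)$, whose discriminant is $3^45^4$. For $D=1$, the group $\Sigma$ has order $4$ and $E'=X_1(15)$ has area $4\,\area(A)$. For $D=15$, the primes $2,3,5$ give a congruence quotient $\Z/4\times\Z/4\times\Z/6$ of $\Gamma$. Dividing by the images of $-1$ and of the elliptic elements, we get $\Sigma=A[4]$. So $E'\cong A$ and $\Omega_{15}(E')=16\,\area(A)$. In both cases the quantity in (2) is $\area(A)$.
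\end{example}

The idea of the proof is as follows. If $\ell\mid c$, then all Heegner points on $E$ are divisible by $\ell$ locally at $p$. On $E'$, however, suitable Heegner points are globally as indivisible as possible. Kolyvagin's method then bounds a Selmer group with no condition at $p$, and the bound contradicts global duality.

Several ideas here are borrowed. Playing local divisibility against primitivity is the mechanism of B\"uy\"ukboduk \cite{Buy} and Jetchev \cite{Jet} for Tamagawa numbers. The indivisibility proof follows Cornut \cite{Cornut} and Vatsal \cite{Vat1}. Vatsal \cite{Vat2} used CM points and a theorem of Ihara \cite{Ihara} to study the classical Shimura subgroup. The twisted descent goes back to Bertolini and Darmon \cite{BD}. What we add is a form of these arguments which loses nothing when $E[\ell]$ is reducible or $\ell=2$.

Section \ref{sPre} fixes notation. In Section \ref{sSigma} we characterize $\Sigma$ by the splitting of supersingular points. In Section \ref{sHeeg} we construct Kolyvagin classes and prove that they are non-zero. Theorem \ref{thmMain} is proved in Section \ref{sComp}, and Theorem \ref{thmDeg} in Section \ref{sDeg}, which ends with a numerical formula for $c$. We do not give a formula for $\Sigma_E$ in terms of the isogeny class alone, and we do not decide which of the values allowed by Theorem \ref{thmMain}(3) occur.

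\section{Shimura curves and N\'eron models}\label{sPre}

For the reductions of Shimura curves we refer to \cite{BC, Buzzard, DR, Ribet}. We write $G_L$ for the absolute Galois group of a field $L$, and $\tau$ for complex conjugation.

\begin{prg}
Let $B$ be the quaternion algebra over $\Q$ of discriminant $D$, and $\cO\subset B$ an Eichler order of level $M$. A superscript $1$ denotes elements of reduced norm $1$, and a hat denotes tensor product with $\hat\Z$. Put $\Gamma=\cO^1$ and $U=\hat\cO^\times$. For $v\nmid D$ we identify $\cO_v$ with the standard Eichler order in $\mathrm{M}_2(\Z_v)$. For an open subgroup $V\subset U$, let $X_V$ be the canonical model of
\[
B^\times\bs\bigl((\C-\R)\times\hat B^\times\bigr)/V,
\]
with cusps added if $D=1$. Thus $X=X_U$. The geometric components of $X_V$ are indexed by $\hat\Z^\times/\nr(V)$. The group $G_\Q$ acts on them through $\varepsilon^{\pm1}$, where $\varepsilon$ is the cyclotomic character.

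For $m$ coprime to $DM$, let $\alpha,\beta:X_0^D(Mm)\to X$ be the maps $[z,b]\mapsto[z,b]$ and $[z,b]\mapsto[z,bh_m]$. Here $h_m$ is $\diag(m^{-1},1)$ at the primes dividing $m$ and $1$ elsewhere. By strong approximation there is $\gamma_m\in\cO$ of reduced norm $m$ such that $X_0^D(Mm)$ is uniformized by $\Gamma\cap\gamma_m^{-1}\Gamma\gamma_m$, and $\alpha,\beta$ correspond to the inclusion and to conjugation by $\gamma_m$.
\end{prg}

\begin{prg}\label{toric}
Let $p\mid D$. Over the unramified quadratic extension $\Q_{p^2}$ of $\Q_p$, the reduction of $J$ is split toric. Write $J=\fT/\Lambda$ and $E=\mathbb{G}_m/\Lambda_E$ analytically. The following is proved in \cite[\S3]{PR}. The map $\pi^\vee$ sends a generator of $\Lambda_E$ to $c$ times a primitive vector of $\Lambda$. The map $\pi$ lifts to the $c$-th power of a character of $\fT$. Every $c$-th root of an element of $\Lambda_E$ lies in $\Q_{p^2}$. Therefore
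\begin{equation}\label{eqLocal}
\pi(J(\Q_{p^2}))\subset cE(\Q_{p^2})\quad\text{and}\quad E[c]\subset E(\Q_{p^2}).
\end{equation}
Since $J_\tors/J^t=\Lambda\otimes\Q/\Z$, and likewise for $E$, we also have
\begin{equation}\label{eqToric}
(E\cap J^t)/E^t\cong\Z/c\Z.
\end{equation}
The groups $J^t$ and $E^t$ are functorial, and isogenies are surjective on them.
\end{prg}

\begin{prg}\label{ss}
Let $\fu$ be a place of $\overline\Q$ above a prime $u\nmid DM$, and let $V=U_uV^u$. Then $X_V$ has good reduction at $u$. Its set $X_V^\sing$ of supersingular points is $B'^\times\bs\hat B'^\times/V'$, where $B'$ is the definite algebra of discriminant $Du$, and $V'$ is maximal at $u$ and equal to $V^u$ elsewhere. This is compatible with right translation by the adeles prime to $u$, and the map to the set of components is given by the reduced norm. We write $F$ for the $u$-power Frobenius endomorphism. The points of $X^\sing$ are fixed by $F^2$.

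If $L/\Q$ is a finite Galois extension, we call $\fu$ an \textit{$L$-place} if $u$ is unramified in $L$ and a Frobenius element $\Fr$ at $\fu$ restricts to $\tau$ on $L$.
\end{prg}

\begin{lem}\label{lemConst}
Let $B'$ be a definite quaternion algebra over $\Q$, split at $v$. Let $V'\subset\hat B'^\times$ be a compact open subgroup containing $\GL_2(\Z_v)$, with $\nr(V')=\hat\Z^\times$. Let $h\in\GL_2(\Q_v)$ lie outside $\Q_v^\times\GL_2(\Z_v)$. Let $f$ be a function from $B'^\times\bs\hat B'^\times/V'$ to an abelian group. If $f(b)-f(bh)$ or $f(b)+f(bh)$ is independent of $b$, then $f$ is constant.
\end{lem}

\begin{proof}
The function $f$ is right invariant under $\SL_2(\Z_v)$ and $h\SL_2(\Z_v)h^{-1}$, which generate $\SL_2(\Q_v)$. By strong approximation it factors through the reduced norm to $\Q_{>0}\bs\hat\Q^\times/\hat\Z^\times$, which is a point.
\end{proof}

\section{The Shimura subgroup}\label{sSigma}

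\begin{lem}\label{lemSigma}
The group $\Sigma$ is finite and defined over $\Q$. If $w\nmid 6DM$ is prime, each element of $\Sigma$ extends to a character of $\cO[1/w]^1$. The exponent of $\Sigma_E$ is the order of a rational point on a curve isogenous to $E$ over $\Q$.
\end{lem}

\begin{proof}
The group $\Gamma$ is dense in $U^1=\prod_r\cO_r^1$, so the elements of $\Sigma$ are continuous characters of $U^1$. Each $\cO_r^1$ has finite abelianization, which is trivial for $r\nmid 6DM$. This gives finiteness and the extension property.

Let $V\subset U$ be a small principal congruence subgroup. The dual $\Sigma^\vee$ is the group of the maximal abelian \'etale subcovering of $X_V^0\to X_{\overline\Q}$, where $X_V^0$ is a geometric component. The group $U$ acts on $X_V$ by automorphisms defined over $\Q$. Given $\sigma\in G_\Q$, composing it with an element $b\in U$ of reduced norm $\varepsilon(\sigma)^{\pm1}$ gives a lift of $\sigma$ to $X_V^0$. Hence $\Sigma$ is Galois stable, and $\sigma$ acts on its Cartier dual $\Sigma^\vee$, a quotient of $U^1$, as conjugation by $b^{\pm1}$. Scalars and $U^1$ act trivially, so this action depends only on $\nr(b)$ modulo squares. The signs are therefore immaterial.

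For $r\mid D$, the abelianization of $\cO_r^1$ is the group of norm-one elements of the residue field of $\cO_r$ \cite{Riehm}, on which $\cO_r^\times$ acts trivially. For $r\nmid D$, the group $\cO_r^1$ is generated by its diagonal subgroup and its upper and lower unipotent subgroups. Conjugation by $\diag(a,1)$ fixes the first and multiplies the other two by $a^{\pm1}$. Thus $\Sigma^\vee$ is a sum of subgroups of the form $\Z/m\Z$ or $\mu_m$. So is its quotient $\Sigma_E^\vee$, which is the kernel of the isogeny $E'\to E$ dual to $E\to E'$.

For each $\ell^e$ exactly dividing the exponent of $\Sigma_E$, the curve $E'$ therefore contains $\Z/\ell^e\Z$ or $\mu_{\ell^e}$. Choose one such subgroup for each $\ell$, and divide $E'$ by those of the second kind. By the Weil pairing $E'[\ell^e]/\mu_{\ell^e}\cong\Z/\ell^e\Z$, so the quotient has a rational point of the required order.
\end{proof}

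\begin{prg}
Let $\eta\in H^1(X_{\overline\Q},\Z/n\Z)=\mathrm{Hom}(J[n],\Z/n\Z)$, and view $\Z/n\Z$ inside $\Q/\Z$. Let $L\supset\Q(J[n])$, and let $\fu\nmid n$ be an $L$-place. As $F^2$ is trivial on $J[n]$, the class $\eta$ comes from a $\Z/n\Z$-torsor $Y$ over $X_{\F_{u^2}}$, unique up to a constant twist. For $x\in X^\sing$, let $f_\eta(x)$ be the element by which Frobenius acts on the fibre $Y_x$. The function $f_\eta$ is defined up to an additive constant. It is additive in $\eta$ and compatible with pullback by $\alpha$ and $\beta$. Explicitly,
\begin{equation}\label{eqFrob}
f_\eta(x)-f_\eta(x_0)=\eta\Bigl((F^2-1)\frac{[x-x_0]}{n}\Bigr).
\end{equation}
\end{prg}

We need the following case of a theorem of Prasad and Rapinchuk \cite{PrR}; see also \cite[Thm.~1.1]{Rap}. Its hypothesis, the Margulis--Platonov conjecture, is known for quaternion algebras \cite[Ch.~9]{PlR}.

\begin{thm}\label{thmCSP}
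Let $\cP$ be a set of primes not dividing $D$ which contains all but finitely many of the primes with a given Frobenius class in some finite Galois extension of $\Q$. Then every subgroup of finite index in $\cO[1/\cP]^1$ is a congruence subgroup.
\end{thm}

\begin{prop}\label{propIhara}
If $\eta\notin\Sigma$, then for infinitely many primes $u$ there is an $L$-place above $u$ at which $f_\eta$ is not constant.
\end{prop}

\begin{proof}
Suppose not. Then there is a set $\cP$ as in Theorem \ref{thmCSP}, of primes not dividing $nDM$, such that $f_\eta$ is constant at an $L$-place above each $u\in\cP$. Put $\eta'=\tau\eta$. We first show, following Ihara \cite{Ihara}, that
\begin{equation}\label{eqIhara}
\alpha^*\eta=\beta^*\eta'\quad\text{and}\quad\alpha^*\eta'=\beta^*\eta\quad\text{on } X_0^D(Mu)_{\overline\Q}\qquad(u\in\cP).
\end{equation}
Twist $Y$ so that $f_\eta=0$. The special fibre of $X_0^D(Mu)$ consists of two copies $C_1,C_2$ of $X_{\F_u}$, with each supersingular $x\in C_1$ glued to $Fx\in C_2$. We have $(\alpha,\beta)=(\mathrm{id},F)$ on $C_1$ and $(\alpha,\beta)=(F,\mathrm{id})$ on $C_2$. The torsors $\alpha^*Y$ and $\beta^*F^*Y$ are equal on $C_2$. On $C_1$ they are $Y$ and $(F^2)^*Y$, which are isomorphic by the $u^2$-power Frobenius of $Y$. At the node $x$ these two identifications differ by $f_\eta(x)=0$, so they glue. The class of $F^*Y$ is $\eta'$. Proper base change now gives the first equality in \eqref{eqIhara}, and applying $\tau$ gives the second.

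For a finite set $S\subset\cP$ put $\Gamma_S=\cO[1/S]^1$. If $\mathcal R$ is an Eichler order which is maximal at $S$, then a character of finite order of $\mathcal R[1/S]^1$ is determined by its restriction to $\mathcal R^1$. Indeed, $\mathcal R[1/S]^1$ is dense in $\prod_{v\in S}\SL_2(\Q_v)$, and $\mathcal R^1$ is open for the induced topology. A character trivial on $\mathcal R^1$ thus extends to the product, which has no non-trivial finite quotient.

We show by induction that $\eta$ and $\eta'$ extend to characters $\eta_S,\eta_S'$ of $\Gamma_S$. Let $u\in\cP-S$. The group $\Gamma_{S\cup\{u\}}$ is dense in $\SL_2(\Q_u)$, so it is the amalgam of $\Gamma_S$ and $\gamma_u^{-1}\Gamma_S\gamma_u$ along their intersection \cite[II.1.4]{Serre}. This intersection is $\mathcal R[1/S]^1$, with $\mathcal R=\cO\cap\gamma_u^{-1}\cO\gamma_u$. By \eqref{eqIhara}, the characters $\eta_S(\gamma)$ and $\eta'_S(\gamma_u\gamma\gamma_u^{-1})$ agree on $\mathcal R^1$, hence on the intersection. So $\eta_S$ extends to $\Gamma_{S\cup\{u\}}$, and by symmetry so does $\eta_S'$.

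The extensions are unique, so $\eta$ extends to $\cO[1/\cP]^1$. By Theorem \ref{thmCSP} its kernel is a congruence subgroup, a contradiction.
\end{proof}

\begin{prg}\label{piprime}
Fix a prime $w\equiv 11\pmod{12}$ not dividing $DM$. Let $J'$ be the Jacobian of $X'=X_0^D(Mw^2)$, with the maps $\alpha,\beta:X'\to X$. Since $\gamma_{w^2}/w\in\cO[1/w]^1$, Lemma \ref{lemSigma} shows that $\alpha^*=\beta^*$ on $\Sigma$. Let $\varphi:E\to E'$ be the quotient map. There is then a unique homomorphism $\pi':J'\to E'$ over $\Q$ such that
\begin{equation}\label{eqPiprime}
\pi'^\vee\circ\varphi=(\alpha^*-\beta^*)\circ\pi^\vee.
\end{equation}
We say that a homomorphism $\pi:J\to E$ is \textit{primitive} if the following holds. For every prime $\ell$, every non-zero $\lambda:E[\ell]\to\F_\ell$, and every finite Galois extension $L\supset\Q(J[\ell])$, there is an $L$-place not above $\ell$ at which $f_{\lambda\circ\pi}$ is not constant. A primitive homomorphism maps $J[\ell]$ onto $E[\ell]$ for all $\ell$, so it is an optimal quotient.
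\end{prg}

\begin{prop}\label{propPrim}
The homomorphism $\pi':J'\to E'$ is primitive.
\end{prop}

\begin{proof}
By the Weil pairing, $\lambda$ corresponds to a non-zero point $\varphi(P)\in E'[\ell]$. The class $\eta=\pi^\vee(P)$ is not in $\Sigma$, and $\lambda\circ\pi'=\alpha^*\eta-\beta^*\eta$. Enlarge $L$ to contain $\Q(J[n])$, where $n$ is the order of $\eta$. By Proposition \ref{propIhara} there is an $L$-place not dividing $\ell w$ at which $f_\eta$ is not constant. By Lemma \ref{lemConst}, neither is $f_{\lambda\circ\pi'}=f_\eta\circ\alpha-f_\eta\circ\beta$.
\end{proof}

\section{Heegner points}\label{sHeeg}

In this section $\pi:J=J_0^D(M)\to E$ is a primitive quotient, and $\ell$ is any prime. The results will be applied to $\pi'$.

\begin{prg}\label{choices}
Choose a prime $q\equiv3\pmod4$, with $q\nmid3\ell DM$, such that in $K=\Q(\sqrt{-q})$ the primes dividing $D$ are inert and all other primes dividing $\ell M$ split. For each non-zero $\lambda:E[\ell]\to\F_\ell$, choose a $K(J[\ell])$-place $\fu_\lambda\nmid\ell$ at which $f_{\lambda\circ\pi}$ is not constant. Then choose a prime $s\geq5$ which is inert in $K$, does not divide $\ell DM$ or the class number of $K$, and lies under no $\fu_\lambda$.

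Let $K[m]$ be the ring class field of conductor $m$. An inert prime not dividing $m$ splits completely in $K[m]/K$. We have
\[
\cG_n:=\Gal(K[s^n]/K)=\Delta\times Z_n,
\]
where $\Delta\cong\Gal(K[s]/K)$ has order prime to $s$, and $Z_n$ is cyclic of order $s^{n-1}$. Let $H_n$ be the fixed field of $\Delta$. It is totally ramified over $K$ at $s$.

Call an element of $\varprojlim\cG_n=\Delta\times\Z_s$ \textit{rational} if it is the Artin symbol of an idele with trivial $s$-component. If such a symbol is trivial, then the idele generates a principal ideal $(a)$ times an ideal of $\Q$, with $a\in K\cap\Q_s=\Q$. So the rational elements form the group of fractional ideals of $K$ prime to $s$, modulo those of $\Q$. This has two consequences. The Frobenius of a split prime has infinite order. The only rational elements of $\Delta$ are $1$ and the symbol $\epsilon$, of order $2$, of the idele $\varpi$ which is $\sqrt{-q}$ at $q$ and $1$ elsewhere.
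\end{prg}

\begin{prg}\label{twist}
Let $\chi:Z_n\to\overline\Z_\ell^\times$ be a faithful character, viewed as a character of $G_K$ through $\Gal(H_n/K)$. We take $n\geq2$ so large that $\chi(\Fr_v)\neq1$ for all $v\mid\ell M$ with $v\nmid D$. Put $R=\Z_\ell[\chi]$, $k=R/\ell R$, $\cV=E[\ell]\otimes k$, and
\[
\cE=E(\overline K)\otimes R(\chi),\qquad W=\cE[\ell]=\cV(\chi),\qquad W^*=\cV(\chi^{-1}).
\]
For an extension $K'$ of $K$ we write $\cE(K')$ for the $G_{K'}$-invariants. The Weil pairing $e_\ell$ puts $W$ and $W^*$ in Cartier duality. For each place $v$ of $K$, let $\cF_v\subset H^1(K_v,W)$ be the Kummer image of $\cE(K_v)$, and define $\cF_v^*\subset H^1(K_v,W^*)$ likewise. These are eigenspaces in the usual Kummer images over $H_n$, so they are exact annihilators of each other. They define Selmer groups $\Sel(W)$ and $\Sel(W^*)$. The rule
\[
\xi^*(g)=\tau\xi(\tau g\tau)
\]
exchanges $H^1(K,W)$ with $H^1(K,W^*)$, and $\Sel(W)$ with $\Sel(W^*)$.

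Let $L=H_n(E[\ell])$. Fix $h$ in a wild inertia group at $s$ with $\zeta=\chi(h)\neq1$. It acts trivially on $E[\ell]$ and is central in $\Gal(L/K)$. Hence all cohomology of $W$ and $W^*$ at $s$ vanishes, and restriction to $G_L$ is injective on $H^1(K,W')$ for every subquotient $W'$ of $W$ or $W^*$. The restriction of a class $\xi$ is a homomorphism, and
\begin{equation}\label{eqWeight}
\xi(hgh^{-1})=\zeta^{\pm1}\xi(g)\qquad(g\in G_L),
\end{equation}
with the sign $+$ for $W$ and $-$ for $W^*$.
\end{prg}

\begin{prg}
Embed $K$ in $B$ so that $\cO_K\subset\cO$, and let $z_0\in\C-\R$ be a fixed point of $K^\times$. We normalize the Artin map so that an idele $a$ acts by $[z_0,b]\mapsto[z_0,ab]$. Choose the identification $\cO_s=\mathrm M_2(\Z_s)$ so that $\sqrt{-q}=\left(\begin{smallmatrix}0&1\\-q&0\end{smallmatrix}\right)$. If $m=\prod v^{e_v}$ is a product of inert primes not dividing $DM$, let $g_m$ have components $\diag(v^{e_v},1)$, and put $x(m)=[z_0,g_m]\in X(K[m])$.

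A \textit{Kolyvagin prime} is a prime $u\neq\ell$ lying under an $L$-place. It is inert in $K$, and $\ell$ divides both $u+1$ and the trace of Frobenius $a_u$ of $E$. Let $m$ be a square-free product of Kolyvagin primes. Then $\Gal(K[sm]/K[s])$ is the product of the inertia groups $\langle\sigma_u\rangle$, $u\mid m$, of orders $u+1$. Put
\[
y_m=\pi\Bigl(\sum_{\sigma\in\Gal(K[s^nm]/K[sm])}\sigma x(s^nm)\otimes\chi(\sigma)\Bigr)\in\cE(K[sm]).
\]
The divisor has degree zero because $\chi\neq1$. For a Kolyvagin prime $u\nmid m$, the conjugates of $x(s^nmu)$ under $\langle\sigma_u\rangle$ make up the divisor $T_ux(s^nm)$. The Eichler--Shimura relation therefore gives
\begin{equation}\label{eqEuler}
\sum_{i=0}^u\sigma_u^iy_{mu}=a_uy_m,\qquad y_{mu}\equiv Fy_m\ \text{ at every place above }u.
\end{equation}

We now apply Kolyvagin's construction; cf. \cite[\S\S3--6]{Gross}. Let $\mathcal D_m=\prod_{u\mid m}\sum_{i=1}^u i\sigma_u^i$, and let $Q_m=\sum_\sigma\sigma\mathcal D_my_m$, where $\sigma$ runs over lifts of the elements of $\Gal(K[s]/K)$. By \eqref{eqEuler}, $Q_m$ is $G_K$-invariant modulo $\ell\cE(K[sm])$. The group $\cE(K[sm])$ has no $\ell$-torsion, since $h$ fixes $K[sm]$. Choosing $\tilde Q_m\in\cE$ with $\ell\tilde Q_m=Q_m$, we obtain a class $\kappa_m\in H^1(K,W)$ represented by
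\[
\kappa_m(g)=(g-1)\tilde Q_m-\frac{(g-1)Q_m}{\ell},
\]
where the last division is the unique one in $\cE(K[sm])$.
\end{prg}

\begin{lem}\label{lemKoly} The classes $\kappa_m$ have the following local properties.
\begin{enumerate}
\item If $v\nmid m$, then $\kappa_m$ lies in $\cF_v$ at $v$.
\item If $p\mid D$ and $\ell$ divides the order $c$ of the cokernel at $p$, then $\kappa_m$ vanishes at $p$.
\item Let $\fu$ be an $L$-place above a Kolyvagin prime $u\nmid m$. If $g$ is an element of the inertia group at $\fu$ which lifts $\sigma_u$, then $\kappa_{mu}(g)=\tau\kappa_m(\Fr^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
A prime $v\mid D$ splits completely in $K[s^nm]/K$. So $\kappa_m$ is locally the Kummer class of $Q_m\in\pi(J(K_v))\otimes R$. This gives (1) at $v$, and also (2), by \eqref{eqLocal}. There is nothing to prove at $s$.

Any other $v\nmid m$ is unramified in $K[s^nm]/K$. The image of $\kappa_m$ in $H^1(K_v,\cE)$ is represented by $g\mapsto-(g-1)Q_m/\ell$, so it comes from the cohomology of the maximal unramified extension. By \cite[I.3.8]{Milne}, that group is the part of
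\[
\bigoplus_{v'\mid v}H^1(\F_{v'},\Phi_v)\otimes R
\]
on which $Z_n$ acts by $\chi^{-1}$. Here $v'$ runs over places of $H_n$, and $\Phi_v$ is the component group of $E$ at $v$. If $v\nmid M$, then $\Phi_v=0$. If $v\mid M$, then $\Fr_v^6$ acts trivially on $\Phi_v$, while $\chi(\Fr_v)^6-1$ is a unit. In both cases the group vanishes, which proves (1).

For (3), reduce modulo $\fu$, which is injective on $W$. Use the same lifts $\sigma$ for $Q_m$ and $Q_{mu}$. Inertia acts trivially on the reduction, and $(\sigma_u-1)\sum i\sigma_u^i=u+1-\sum_{i=0}^u\sigma_u^i$. So \eqref{eqEuler} gives
\[
\kappa_{mu}(g)\equiv\Bigl(\frac{a_u}{\ell}-\frac{u+1}{\ell}F\Bigr)Q_m.
\]
On the other hand $\Fr^2$ fixes $K[s^nm]$, and $F^2-1=a_uF-(u+1)$ on $E$. Hence
\[
\kappa_m(\Fr^2)\equiv(F^2-1)\tilde Q_m\equiv\Bigl(\frac{a_u}{\ell}F-\frac{u+1}{\ell}\Bigr)Q_m.
\]
Now apply $F$, which acts on $E[\ell]$ as $\tau$, and use $F^2Q_m\equiv Q_m$.
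\end{proof}

The non-vanishing of $\kappa_1$ rests on the following theorem of Cornut and Vatsal \cite[Cor.~2.10 and \S3]{CV}; for $D=1$ see also \cite{Cornut}.

\begin{thm}\label{thmCV}
Let $\fu$ lie above a prime $u\nmid DMs$ which is inert in $K$, let $V=U_uV^u$ be open in $U$, and put $x_n=[z_0,g_{s^n}]\in X_V$. Let $\rho_1,\dots,\rho_t\in\Gal(K^{\mathrm{ab}}/K)$ have images in $\Delta\times\Z_s$ which are pairwise distinct modulo rational elements. Then for all large $n$, the reductions at $\fu$ of the tuples
\[
(\rho_1\gamma x_n,\dots,\rho_t\gamma x_n),\qquad\gamma\in\Gal(K^{\mathrm{ab}}/K),
\]
form a union of fibres of the map $(X_V^\sing)^t\to\pi_0(X_V)^t$.
\end{thm}

\begin{prop}\label{propNV}
If $n$ is large enough, then for every faithful $\chi$ and every non-zero $\lambda:E[\ell]\to\F_\ell$, the set $\kappa_1(G_L)$ is not contained in $\ker(\lambda)\otimes k$.
\end{prop}

\begin{proof}
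Fix $\lambda$. We work at the place $\fu_\lambda$, and write $f=f_{\lambda\circ\pi}$. We evaluate $f$ at CM points through their reductions, and reduce the values of $\chi$ modulo $\ell$. The element $\Fr^2$ lies in $G_L$, and by \eqref{eqFrob}
\[
\lambda\bigl(\kappa_1(\Fr^2)\bigr)=\sum_{\sigma\in\cG_n}\chi(\sigma)f(\sigma x(s^n)).
\]
Suppose that this is zero. Let $s^d$ exactly divide $\#\F_\ell(\mu_s)^\times$, assume $n\geq2d$, and let $Z\subset Z_n$ be the subgroup of order $s^d$. The conjugates of $\chi$ over $\F_\ell(\mu_s)$ are exactly the characters of $Z_n$ which agree with $\chi$ on $Z$. The sum vanishes for all of them, since $f$ has values in $\F_\ell$. Fourier inversion gives
\begin{equation}\label{eqShort}
\sum_{\sigma\in\Delta\times Z}\chi(\sigma)f(\sigma\gamma x(s^n))=0\qquad\text{for all }\gamma\in\cG_n.
\end{equation}

The elements $1+js^{n-d}\sqrt{-q}\in K_s^\times$ define an isomorphism $\Z/s^d\Z\to Z$. Under it, $\chi$ becomes a faithful character $\psi$ of $\Z/s^d\Z$. Put $\nu_j=\left(\begin{smallmatrix}1&js^{-d}\\0&1\end{smallmatrix}\right)\in B_s^\times$. A matrix multiplication shows that
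\[
(1+js^{n-d}\sqrt{-q})\,g_{s^n}U=g_{s^n}\nu_jU.
\]
Also $\varpi$ commutes with $\hat K^\times$ and with $B_s^\times$. Using (\ref{ss}), define
\[
f^+(b)=f(b)+f(b\varpi),\qquad f_\psi(b)=\sum_{j\bmod s^d}\psi(j)f^+(b\nu_j).
\]
Then $f_\psi$ is a function on $X_V^\sing$, where $V$ is the intersection of the conjugates of $U$ by the $\nu_j$ and the $\nu_j\varpi$. This group does not depend on $n$ or $\psi$. Let $\rho_1,\dots,\rho_t$ lift representatives of $\Delta/\{1,\epsilon\}$. Equation \eqref{eqShort} becomes
\[
\sum_{i=1}^tf_\psi(\rho_i\gamma x_n)=0\qquad\text{for all }\gamma\in\Gal(K^{\mathrm{ab}}/K).
\]

By (\ref{choices}), Theorem \ref{thmCV} applies to the $\rho_i$. For large $n$ we may therefore vary the first point within its component while keeping the others fixed. So $f_\psi$ is constant on the supersingular points of the component of $\rho_1\gamma x_n$. The group $V$ is an Iwahori subgroup at $q$, so $\pi_0(X_V)$ is a quotient of $\Z_s^\times$. As $K$ is unramified at $s$, the group $G_K$ acts transitively on it. Thus $f_\psi$ factors through the reduced norm. But $\nr(\nu_1)=1$ and $f_\psi(b\nu_1)=\psi(1)^{-1}f_\psi(b)$, so $f_\psi=0$.

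Translating by $\diag(a,1)$ for $a\in\Z_s^\times$, we get $f_{\psi'}=0$ for every faithful $\psi'$. Hence $j\mapsto f^+(b\nu_j)$ is a combination of characters trivial on $s^{d-1}$, that is, $f^+$ is invariant under $\left(\begin{smallmatrix}1&1/s\\0&1\end{smallmatrix}\right)$. Lemma \ref{lemConst} at $s$ shows that $f^+$ is constant. The same lemma at $q$ then shows that $f$ is constant, contrary to the choice of $\fu_\lambda$.
\end{proof}

\section{Component groups}\label{sComp}

We keep the notation of Section \ref{sHeeg} until (\ref{pfMain}), with $n$ as large as in Proposition \ref{propNV}. A class is called \textit{full} if its values on $G_L$ span $\cV$ over $k$.

\begin{lem}\label{lemOrth}
Let $\xi\in H^1(K,W^*)$. Suppose that for every Kolyvagin prime $u\nmid m$, the local pairing of $\kappa_{mu}$ with $\xi$ vanishes at all places other than $u$. Then
\[
e_\ell(\kappa_m^*(g),\xi(g))=0\qquad\text{for all }g\in G_L.
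\]
If $\kappa_m$ is full, then $\xi\in k\kappa_m^*$.
\end{lem}

\begin{proof}
Let $g\in G_L$. Take a finite Galois extension of $\Q$ containing $L$ over which $\kappa_m$ and $\xi$ become trivial. By Chebotarev's theorem there is a place $\fu$, above a large prime $u$, whose Frobenius agrees with $\tau g$ on this extension. It is an $L$-place. By global reciprocity, $\kappa_{mu}$ and $\xi$ pair to zero at $u$.

The group $G_{K_u}$ acts trivially on $W$, and $\xi$ is unramified at $u$. So the local pairing is a non-zero multiple of the Weil pairing of $\xi(\Fr^2)$ with the value of $\kappa_{mu}$ on a generator of tame inertia. Since $(\tau g)^2=(\tau g\tau)g$, Lemma \ref{lemKoly}(3) gives
\[
e_\ell\bigl(\kappa_m^*(g)+\tau\kappa_m(g),\ \xi(g)+\tau\xi^*(g)\bigr)=0.
\]
Replace $g$ by $h^igh^{-i}$. By \eqref{eqWeight} the four terms are multiplied by $\zeta^{-2i},1,1,\zeta^{2i}$. As $\zeta^{-2},1,\zeta^2$ are distinct, the term $e_\ell(\kappa_m^*(g),\xi(g))$ vanishes on its own.

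The homomorphisms $\kappa_m^*$ and $\xi$ factor through a finite $\F_\ell$-vector space $P$. In a basis of $\cV$ they are pairs $(A_1,A_2)$ and $(B_1,B_2)$ of linear forms on $P\otimes k$. The quadratic form $A_1B_2-A_2B_1$ vanishes on $P$, so it is zero as a polynomial. If $\kappa_m$ is full, then $A_1$ and $A_2$ are linearly independent, and unique factorization gives $(B_1,B_2)=a(A_1,A_2)$ with $a\in k$. Restriction to $G_L$ is injective, so $\xi=a\kappa_m^*$.
\end{proof}

\begin{lem}\label{lemFull}
Assume $D>1$. Either $\kappa_1$ is full, or there is a Kolyvagin prime $t$ such that $\kappa_t$ is full and ramified at $t$.
\end{lem}

\begin{proof}
Suppose that $\kappa_1$ is not full. By Proposition \ref{propNV}, its values span a line $C\subset\cV$ which is not defined over $\F_\ell$. This line is stable under $G_K$. It is then stable under $G_\Q$, because $K$ is ramified at $q$ and $E[\ell]$ is not. For odd $\ell$ the two eigenlines of $\tau$ are defined over $\F_\ell$, so $\ell=2$. Thus $G_K$ acts on $C$ and $\cV/C$ by characters of order dividing $3$.

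Let $v\mid D$. Over $K_v$ the curve $E$ is a Tate curve, and $\cF_v$ is the image of $H^1(K_v,\mu_2\otimes k)$. The line $\mu_2\otimes k$ is defined over $\F_2$, so
\begin{equation}\label{eqSplit}
\cV=C\oplus(\mu_2\otimes k)\quad\text{as }G_{K_v}\text{-modules}.
\end{equation}

The Cartier dual of $C(\chi)$ is $W'=(\cV/C)(\chi^{-1})$. Consider the classes in $H^1(K,W')$ which are arbitrary at $v\mid D$, zero at the other places dividing $2Ms$, and unramified elsewhere. Neither $W'$ nor its dual has global invariants. By the Greenberg--Wiles formula \cite[(8.7.9)]{NSW}, the dimension of this space is at least the sum over all places of
\[
\dim(\text{local condition at }v)-\dim H^0(K_v,W').
\]
Each $v\mid D$ contributes at least $1$, since $W'\cong\mu_2\otimes k$ there. The complex place contributes $-1$. The other places dividing $2Ms$ contribute $0$, since $\chi$ is locally non-trivial there, of order prime to $3$. The remaining places also contribute $0$. As $D$ has at least two prime factors, there is such a class $\xi\neq0$.

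By \eqref{eqWeight}, the maps $g\mapsto\kappa_1((\tau g)^2)$ and $g\mapsto\xi((\tau g)^2)$ are non-zero homomorphisms on $G_L$: each is a sum of two non-zero terms on which $h$ acts by different scalars. A group is not a union of two proper subgroups. So by Chebotarev's theorem there is an $L$-place, above a Kolyvagin prime $t$, with $\kappa_1(\Fr^2)\neq0$ and $\xi(\Fr^2)\neq0$. By Lemma \ref{lemKoly}(3), $\kappa_t$ is ramified at $t$, and its value on inertia spans $C$.

If $\kappa_t$ is not full, its image in $H^1(K,(\cV/C)(\chi))$ vanishes, so it comes from a class $\kappa\in H^1(K,C(\chi))$. By Lemma \ref{lemKoly}(1) and \eqref{eqSplit}, $\kappa$ vanishes at each $v\mid D$. It is unramified outside $2DMst$. Hence $\kappa$ and $\xi$ pair to zero away from $t$. At $t$ their pairing is non-zero, which contradicts global reciprocity.
\end{proof}

\begin{thm}\label{thmSurj}
A primitive quotient $\pi:J_0^D(M)\to E$ is surjective on component groups at every prime $p\mid D$.
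\end{thm}

\begin{proof}
Suppose that a prime $\ell$ divides $c$. Let $\cS\subset H^1(K,W^*)$ be the group of classes which lie in $\cF_v^*$ for all $v\neq p$, and let $\cS_0\subset\Sel(W)$ be the group of classes which vanish at $p$. Global duality gives an exact sequence
\[
0\to\Sel(W^*)\to\cS\to\cF_p^\vee\to\Sel(W)^\vee\to\cS_0^\vee\to0.
\]
The two Selmer groups have the same dimension. By \eqref{eqLocal}, $\dim\cF_p=\dim E(K_p)/\ell\geq2$. By Lemma \ref{lemKoly} and Proposition \ref{propNV}, $\kappa_1$ is a non-zero element of $\cS_0$. Therefore
\[
\dim\cS=\dim\cF_p+\dim\cS_0\geq3.
\]

All the classes $\kappa_m$ vanish at $p$. So Lemma \ref{lemOrth}, with $m=1$, applies to every $\xi\in\cS$. If $\kappa_1$ is full we get $\dim\cS\leq1$, a contradiction.

Otherwise take $t$ as in Lemma \ref{lemFull}. Since $\dim\cF_t^*=2$, some non-zero $\xi\in\cS$ vanishes at $t$. Lemma \ref{lemOrth}, with $m=t$, shows that $\xi$ is a non-zero multiple of $\kappa_t^*$. But $\kappa_t^*$ is ramified at $t$, again a contradiction.
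\end{proof}

\begin{prg}\label{pfMain}
\textit{Proof of Theorem \ref{thmMain}.} Now let $\pi:J\to E$ be an arbitrary optimal quotient. Part (2) follows from Proposition \ref{propPrim} and Theorem \ref{thmSurj}. By \eqref{eqToric} it says that $E'\cap J'^t=E'^t$.

Let $P\in E\cap J^t$. By \eqref{eqPiprime}, $\varphi(P)$ lies in $E'\cap J'^t=E'^t=\varphi(E^t)$. So $P\in E^t+\Sigma_E$. As $E^t\subset J^t$, this proves that
\[
E\cap J^t=E^t+(\Sigma_E\cap J^t),
\]
and (1) follows from \eqref{eqToric}. In particular $c$ divides the exponent of $\Sigma_E$. Part (3) follows from Lemma \ref{lemSigma} and Mazur's theorem on rational torsion \cite{Mazur}.\qed
\end{prg}

\section{Optimal curves and degrees}\label{sDeg}

In this section $D=1$ is allowed, and all isogenies are defined over $\Q$.

\begin{prop}\label{propMax}
Let $\pi:J_0^D(M)\to E$ be primitive, and let $\theta:E\to A$ be a cyclic isogeny of degree $m$. Then $\Omega_D(A)\leq\Omega_D(E)/m$.
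\end{prop}

\begin{proof}
Suppose first that $m=\ell$ is prime, and use the notation of Section \ref{sHeeg}. Put $C=\ker(\theta)\otimes k$. The Selmer groups of $\theta$ and $\theta^\vee$ over $H_n$ decompose under the characters of $Z_n$. Let $\chi$ be faithful, with $n$ large.

A class of the $\theta$-Selmer group in $H^1(K,C(\chi^{-1}))$ maps to some $\xi\in\Sel(W^*)$ with $\xi(G_L)\subset C$. By Proposition \ref{propNV}, $\kappa_1^*$ is non-zero modulo $C$ on $G_L$. Lemma \ref{lemOrth} says that the product of the homomorphisms $\kappa_1^*\bmod C$ and $\xi$ is identically zero. So $\xi$ vanishes on $G_L$, and the class we started with is zero. On the other hand, the image of $\kappa_1$ in $H^1(K,(\cV/C)(\chi))$ is a non-zero class of the $\theta^\vee$-Selmer group. Consequently
\begin{equation}\label{eqRatio}
\#\Sel^\theta(E/H_n)\big/\#\Sel^{\theta^\vee}(A/H_n)\longrightarrow0\qquad(n\to\infty).
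\end{equation}

By Cassels' formula \cite{Cassels}, this ratio is $\#E(H_n)[\theta]/\#A(H_n)[\theta^\vee]$ times the quotient of the product of the periods and Tamagawa numbers of $A$ over $H_n$ by the same product for $E$. The primes of bad reduction are unramified in $H_n$. There are $[H_n:K]$ complex places, each contributing $\area(A)/\area(E)$. Above each $r\mid D$ there are $[H_n:K]$ places of split multiplicative reduction, each contributing $d_r(A)/d_r(E)$. By (\ref{choices}), the number of places above $M$ is bounded. So, up to a factor bounded above and below, \eqref{eqRatio} equals
\[
\bigl(\Omega_D(A)/\Omega_D(E)\bigr)^{[H_n:K]}.
\]
An $\ell$-isogeny multiplies $\area$ and each $d_r$ by $\ell^{\pm1}$. Hence $\Omega_D(A)/\Omega_D(E)\leq1/\ell$.

Next let $E=A_0\to\dots\to A_e$ be a chain of $\ell$-isogenies with cyclic composite. The successive ratios of $d_r$ are non-increasing. Indeed, the ratio is $\ell$ exactly when the kernel is the subgroup $\mu_\ell$ of the Tate curve. After a step of ratio $1/\ell$, that subgroup is the kernel of the dual step, so it is not the next kernel.

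The successive ratios of $\area$ are also non-increasing. By \cite[Thm.~2.3]{Stevens}, the isogeny class has a curve $A_{\min}$ with an \'etale isogeny to each member $A$. So $\area(A)$ is $\area(A_{\min})$ divided by the degree of the cyclic isogeny $A_{\min}\to A$, and the distance to a fixed vertex of a tree is convex along paths.

It follows that $\Omega_D(A_e)\leq\ell^{-e}\Omega_D(E)$. An isogeny of degree prime to $\ell$ changes $\Omega_D$ by an $\ell$-adic unit, so the general case follows one prime at a time.
\end{proof}

Applied to $\pi'$, this proves Theorem \ref{thmDeg}(1).

\begin{prg}
Now let $\pi:J\to E$ be optimal, with $E$ of conductor $N=DM$. Let $r$ divide $N$ exactly. Put $S=Dr$ if $r\mid M$, and $S=D/r$ if $r\mid D$. Let $\cX$ be the class set of an Eichler order of level $N/S$ in the definite algebra of discriminant $S$. We recall the description of the character group $\Lambda$ of the toric part of $J$ at $r$; see \cite[\S\S3--4]{Ribet} and \cite{Buzzard, Tak1}.

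The group $\Lambda$ is saturated in $\Z[\cX]$, and for $r\mid M$ it is the subgroup of degree zero. The monodromy pairing is the restriction of the diagonal pairing for which $\langle x,x\rangle$ is half the number of units of the order attached to $x$. We identify $g\in\Q[\cX]$ with the function $\langle g,\cdot\rangle$ on $\cX$. The same description holds for $J'$, with a set $\cX'$ and a group $\Lambda'$. The maps $\alpha_*,\beta_*:J'\to J$ induce pullback of functions on character groups. Since $w$ is inert in $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$, we have $\langle x,x\rangle=1$ for all $x\in\cX'$.

By the Jacquet--Langlands correspondence and multiplicity one, the functions on $\cX$ with the Hecke eigenvalues of $E$ form a line. Let $g_S$ be a generator, normalized so that the differences of its values generate $\Z$. The number $h_S=\langle g_S,g_S\rangle$ depends only on $S$ and the isogeny class.

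Let $\rho$ and $\rho'$ generate the character groups of $E$ and $E'$ at $r$, with signs chosen so that $\varphi^\vee:E'\to E$ pulls $\rho$ back to $e\rho'$ with $e>0$. Put $g=\pi^*\rho/e$. Functoriality of the monodromy pairing gives $\langle\pi^*\rho,\pi^*\rho\rangle=\delta\,d_r(E)$, and so
\begin{equation}\label{eqNorm}
e^2d_r(E')=\#\Sigma_E\cdot d_r(E),\qquad\langle g,g\rangle=\frac{\delta}{\#\Sigma_E}\,d_r(E').
\end{equation}
\end{prg}

\begin{lem}\label{lemG}
If $r\mid D$, then $g=\pm g_S$. If $r\mid M$, then $g=\pm d_r(E')g_S$.
\end{lem}

\begin{proof}
By \eqref{eqPiprime}, $g':=\pi'^*\rho'$ equals $g\circ\alpha-g\circ\beta$. Let $I$ and $I'$ be the groups generated by the differences of the values of $g$ and of $g'$. The values of $g'$ lie in $I$, so $I'\subset I$. Lemma \ref{lemConst}, applied to $g$ modulo $I'$, gives $I\subset I'$. So $I$ is generated by the values of $g'$, and also by their differences.

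If $r\mid D$, then $g'$ is a primitive vector of $\Lambda'$ by Theorem \ref{thmSurj} and (\ref{toric}). Its values are its coefficients in $\Z[\cX']$, so $I=\Z$. If $r\mid M$, then $I=\langle g',\Lambda'\rangle$. The closed immersion $\pi'^\vee$ induces a surjection $\Lambda'\to\Z\rho'$ \cite[Thm.~8.2]{CS}, so $I=d_r(E')\Z$.
\end{proof}

\begin{prg}
\textit{Proof of Theorem \ref{thmDeg}(2).} In both cases of Lemma \ref{lemG}, equation \eqref{eqNorm} gives
\[
\frac{\delta}{\#\Sigma_E}\,\Omega_D(E')=h_S\,\Omega_S(E').
\]
A cyclic isogeny of degree $m$ changes $d_r$ by a factor between $1/m$ and $m$. By Proposition \ref{propMax}, $E'$ therefore also maximizes $\Omega_S$ on the isogeny class. So the right side is $h_S\max_A\Omega_S(A)$, which depends only on $S$ and the class. Any two choices of $D$ are joined by a chain in which one prime is added or removed at each step, and the theorem follows.\qed
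\end{prg}

Finally, $c$ can be computed from $\Sigma_E$ and a Brandt matrix, with no use of $p$-adic theta functions.

\begin{cor}
Suppose that $E$ has conductor $DM$, and let $p\mid D$. Let $\lambda_E$ generate the group of vectors in $\Z[\cX]$ with the Hecke eigenvalues of $E$, for $S=D/p$. Let $i$ be the greatest common divisor of the integers $\langle\lambda_E,x-x'\rangle$, for $x,x'\in\cX$. Then
\[
c^2=\frac{\#\Sigma_E\cdot d_p(E)}{i^2\cdot d_p(E')}.
\]
\end{cor}

\begin{proof}
We have $\pi^*\rho=\pm c\lambda_E=\pm ci\,g_S$ by (\ref{toric}), and $\pi^*\rho=\pm e\,g_S$ by Lemma \ref{lemG}. So $ci=e$, and the formula follows from \eqref{eqNorm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} M. Bertolini and H. Darmon, \emph{Kolyvagin's descent and Mordell--Weil groups over ring class fields}, J. Reine Angew. Math. \textbf{412} (1990), 63--74.

\bibitem{BC} J.-F. Boutot and H. Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v{C}erednik et de Drinfeld}, Ast\'erisque \textbf{196--197} (1991), 45--158.

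\bibitem{Buy} K. B\"uy\"ukboduk, \emph{Tamagawa defect of Euler systems}, J. Number Theory \textbf{129} (2009), 402--417.

\bibitem{Buzzard} K. Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. \textbf{87} (1997), 591--612.

\bibitem{Cassels} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1. VIII}, J. Reine Angew. Math. \textbf{217} (1965), 180--199.

\bibitem{CLN} Z. Chi, S. Liu and P. Nie, \emph{On the Manin constant}, arXiv:2610.25672.

\bibitem{CS} B. Conrad and W. Stein, \emph{Component groups of purely toric quotients}, Math. Res. Lett. \textbf{8} (2001), 745--766.

\bibitem{Cornut} C. Cornut, \emph{Mazur's conjecture on higher Heegner points}, Invent. Math. \textbf{148} (2002), 495--523.

\bibitem{CV} C. Cornut and V. Vatsal, \emph{CM points and quaternion algebras}, Doc. Math. \textbf{10} (2005), 263--309.

\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

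\bibitem{Gross} B. Gross, \emph{Kolyvagin's work on modular elliptic curves}, $L$-functions and arithmetic (Durham, 1989), Cambridge Univ. Press, 1991, 235--256.

\bibitem{Ham1} M. M. Hamidi, \emph{On the comparison of the $D$-new modular degree and the Shimura degree of modular abelian varieties}, arXiv:2607.23244.

\bibitem{Ham2} M. M. Hamidi, \emph{Hecke saturations, component groups, and level lowering}, arXiv:2611.37931.

\bibitem{Ihara} Y. Ihara, \emph{On modular curves over finite fields}, Discrete subgroups of Lie groups and applications to moduli (Bombay, 1973), Oxford Univ. Press, 1975, 161--202.

\bibitem{Jet} D. Jetchev, \emph{Global divisibility of Heegner points and Tamagawa numbers}, Compos. Math. \textbf{144} (2008), 811--826.

\bibitem{Mazur} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem{Milne} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

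\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{PR} M. Papikian and J. Rabinoff, \emph{Optimal quotients of Jacobians with toric reduction and component groups}, Canad. J. Math. \textbf{68} (2016), 1362--1381; arXiv:1212.3574.

\bibitem{Pasten} H. Pasten, \emph{Shimura curves and the $abc$ conjecture}, J. Number Theory \textbf{254} (2024), 214--335.

\bibitem{PlR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{PrR} G. Prasad and A. Rapinchuk, \emph{On the congruence kernel for simple algebraic groups}, Proc. Steklov Inst. Math. \textbf{292} (2016), 216--246.

\bibitem{Rap} A. Rapinchuk, \emph{The congruence subgroup property for $S$-arithmetic subgroups of simple algebraic groups when $S$ has positive Dirichlet density}, arXiv:2603.27472.

\bibitem{Ribet} K. Ribet, \emph{On modular representations of $\Gal(\overline\Q/\Q)$ arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

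\bibitem{RT} K. Ribet and S. Takahashi, \emph{Parametrizations of elliptic curves by Shimura curves and by classical modular curves}, Proc. Natl. Acad. Sci. USA \textbf{94} (1997), 11110--11114.

\bibitem{Riehm} C. Riehm, \emph{The norm 1 group of a $\mathfrak p$-adic division algebra}, Amer. J. Math. \textbf{92} (1970), 499--523.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Stevens} G. Stevens, \emph{Stickelberger elements and modular parametrizations of elliptic curves}, Invent. Math. \textbf{98} (1989), 75--106.

\bibitem{Tak1} S. Takahashi, \emph{Degrees of parametrizations of elliptic curves by Shimura curves}, J. Number Theory \textbf{90} (2001), 74--88.

\bibitem{Tak2} S. Takahashi, \emph{Maps on groups of connected components induced from parametrizations of elliptic curves by Shimura curves}, JP J. Algebra Number Theory Appl. \textbf{13} (2009), 57--63.

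\bibitem{Vat1} V. Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. \textbf{116} (2003), 219--261.

\bibitem{Vat2} V. Vatsal, \emph{Multiplicative subgroups of $J_0(N)$ and applications to elliptic curves}, J. Inst. Math. Jussieu \textbf{4} (2005), 281--316.

\end{thebibliography}

\end{document}
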